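\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\pf{\noindent{\textit{Proof:} }}
\def\qed{\hfill{Q.E.D.}\smallskip}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bg}{\bar g}
\newcommand{\bh}{\bar h}
\newcommand{\hb}{\breve h}
\newcommand{\tr}{\tilde r}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Einstein-scalar-field equations with large data]{A sharp global existence criterion for the spherically symmetric Einstein-scalar-field equations with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{83C05, 35Q76, 53C50}
\keywords{Einstein-scalar-field equations; Bondi coordinates; large data; Hardy inequality; wave-like decay}

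\begin{abstract}
We prove that the spherically symmetric Einstein-scalar-field equations have a unique global classical solution whenever an explicit potential on the initial light cone satisfies a Hardy inequality with constant less than $1$. The value $1$ cannot be increased. No other smallness, sign or decay condition is needed. For wave-like decaying data the criterion also gives geodesic completeness, decay and vanishing final Bondi mass, which Liu and Zhang obtained for sufficiently small data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spherically symmetric Einstein-scalar-field equations}

We study
\[
R_{\mu\nu}=2\,\pt_\mu\phi\,\pt_\nu\phi,\qquad \Box\phi=0
\]
to the future of a light cone with vertex at the centre of symmetry. In these units $\phi$, and the function $h$ below, are $\sqrt{4\pi}$ times those of \cite{C1,LZ}. Write $\bar f$ for the mean of $f(t,\cdot)$ over $[0,r]$, and put
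\[
h=\pt_r(r\phi),\qquad \phi=\bh,\qquad \theta=h-\bh=r\pt_r\phi .
\]
Christodoulou \cite{C1} showed that in Bondi coordinates the metric is
\begin{equation}\label{metric}
-g\bg\,dt^2-2g\,dt\,dr+r^2d\omega^2
\end{equation}
and that the field equations reduce to
\begin{equation}\label{sys}
\begin{gathered}
Dh=b\,\theta,\qquad D=\pt_t-\frac{\bg}{2}\pt_r,\\
g=\exp\int_0^r\theta^2\frac{d\tr}{\tr},\qquad b=\frac{g-\bg}{2r}.
\end{gathered}
\end{equation}
The initial data are $h(0,r)=\hb(r)$. A solution is \emph{classical} if $h$ is $C^1$ up to and including $r=0$. The integral curves of $D$ are the incoming light rays, which we simply call rays. The system is invariant under $h\mapsto h+\mathrm{const}$ and under dilations of $(t,r)$.

We have normalized $g(t,0)=1$, so $t$ is the proper time of the centre. If $g_\infty(t)=g(t,\infty)$ is finite and continuous, the Bondi time is $u=\int_0^tg_\infty$. In the variable $u$, and with $g/g_\infty$ in place of $g$, \eqref{sys} is the system used in \cite{C1,LZ}.

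\subsection{The Hawking mass and the Bondi mass}

Let
\[
m=\frac r2\Big(1-\frac{\bg}{g}\Big),\qquad \mu=\frac{2m}{r},\qquad \psi=D\phi .
\]
By \cite{C1},
\begin{equation}\label{mass}
\pt_rm=\frac12(1-\mu)\theta^2,\qquad Dm=-\frac{r^2\psi^2}{g}.
\end{equation}
We write $M=\lim_{r\to\infty}m$. The Bondi mass is $M_B=\lim_{r\to\infty}\frac r2(1-\bg/g_\infty)$, and the final Bondi mass is its limit as $u\to\infty$.

\subsection{Existence and uniqueness}

Let $0<\ep\le2$. Following \cite{LZ}, data are called \emph{wave-like decaying} if
\begin{equation}\label{wave}
\sup_{r\ge0}\,(1+r)^{1+\ep}\big(|\hb|+|\pt_r\hb|\big)<\infty .
\end{equation}
Liu and Zhang extended the small data theorem of \cite{C1} to this class.

\begin{thm}[\cite{LZ}]\label{thmLZ}
There is $\delta>0$ with the following property. If $\hb\in C^1[0,\infty)$ satisfies \eqref{wave} and
\[
d_0=\inf_{l>0}\,\sup_{r\ge0}\Big(1+\frac rl\Big)^{1+\ep}\big(|\hb|+l|\pt_r\hb|\big)<\delta,
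\]
then the solution is global and $|h|+|\pt_rh|\le C(1+u+r)^{-1-\ep}$. The spacetime is future causally geodesically complete and its final Bondi mass is zero.
\end{thm}

Global existence is known under several other smallness conditions.
\begin{itemize}
\item Christodoulou \cite{C3} assumed that $\hb$ has small total variation.
\item Luk, Oh and Yang \cite{LOY} assumed that $\hb$ is small in $C^1$ and that $\int_I|\hb|\le\delta|I|^{1-\gamma}$ for all intervals $I$, with $\gamma>0$ and $\delta$ small. The total variation and the mass may then be infinite.
\item Liu and Zhang \cite{LZ2} treated small data with $\hb=O(r^{-\ep})$ and $\pt_r\hb=O(r^{-1-\ep})$, $0<\ep<1$.
\item Shen and Wan \cite{SW} recently treated smooth data that are small in $\dot H^{1/2}$. They also showed that the decay and regularity exponents of this space are optimal in a scale of weighted Sobolev seminorms.
\end{itemize}
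All these theorems are perturbative. The admissible size of the data is not specified, and $\mu$ stays small everywhere. For large data, trapped spheres and naked singularities can form \cite{C2,C4}, and the decay theorem of Luk and Oh \cite{LO} assumes that the solution is global and scatters locally. We ask how large the data may be.

\subsection{The Hardy constant of the initial cone}

On a cone $t=\mathrm{const}$, the function
\[
s=\int_0^rg\,d\tr=r\bg
\]
is an affine parameter. A prime will always mean $\pt_s=g^{-1}\pt_r$. Define
\begin{equation}\label{p}
k=\pt_rh-\frac{\theta^3}{r},\qquad p=\frac{(r^2\phi')'}{r^2}=\frac{k}{rg^2},\qquad q=|p| .
\end{equation}
The \emph{Hardy constant} $\kappa=\kappa(\hb)\in[0,\infty]$ is the least number such that, on the initial cone,
\begin{equation}\label{hardy}
\int_0^\infty|p|\,f^2\,ds\le\kappa\int_0^\infty f'^2\,ds
\end{equation}
for all Lipschitz $f$ that vanish at $0$ and are constant for large $s$. It is invariant under both symmetries of \eqref{sys}.

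The proof uses a finer quantity. On each cone let $X,Y$ solve
\begin{equation}\label{XY}
X''=qX,\qquad Y''=-qY,\qquad X=Y=0,\ \ X'=Y'=1\ \text{ at }s=0 .
\end{equation}
These are regular Volterra problems, because $sq$ is continuous up to $s=0$. As long as $Y'>0$, put
\[
x=\frac{X'}{X},\qquad y=\frac{Y'}{Y},\qquad \Theta=\frac{x-y}{x+y}\in[0,1).
\]
Let $\Theta_*(\hb)$ be the supremum of $\Theta$ on the initial cone if $Y'>0$ there, and let $\Theta_*=\infty$ otherwise. Lemma \ref{lemK} shows that
\[
\kappa<1\quad\Longrightarrow\quad\Theta_*\le\kappa .
\]

\subsection{Main results}

The first theorem replaces smallness by an explicit inequality.

\begin{thm}\label{thm1}
Let $\hb\in C^1[0,\infty)$ satisfy $\kappa<1$ or, more generally, $\Theta_*<1$. Then \eqref{sys} has a unique global classical solution
\[
h\in C^1\big([0,\infty)\times[0,\infty)\big)
\]
with data $\hb$. It satisfies
\[
|\theta|\le\Theta_*,\qquad \frac{2m}{r}\le\frac{\Theta_*^2}{1+\Theta_*^2},
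\]
and the total variation of $\phi$ along each ray is at most $\artanh\Theta_*$. If $\pt_r\hb$ is bounded, then
\[
\sup|\pt_rh|\le C(\Theta_*)\sup|\pt_r\hb|
\]
and the spacetime is future causally geodesically complete.
\end{thm}

The second theorem gives the decay in Theorem \ref{thmLZ} for the same range of data.

\begin{thm}\label{thm2}
Let $\hb\in C^1[0,\infty)$ satisfy \eqref{wave} and $\Theta_*<1$. Then the Bondi time is comparable to $t$ and, with $C$ depending on $\hb$ and $\ep$,
\[
|h|+|\pt_rh|\le\frac{C}{(1+u+r)^{1+\ep}},\qquad M_B(u)=M(u)\le\frac{C}{(1+u)^{1+2\ep}} .
\]
In particular the final Bondi mass is zero.
\end{thm}

The hypothesis can be checked directly on the data.

\begin{cor}\label{cor}
Each of the following conditions on $\hb\in C^1[0,\infty)$ implies $\kappa<1$:
\[
\text{\rm(a)}\ \int_0^\infty\Big|\pt_r\hb-\frac{\theta^3}{r}\Big|\,dr<1,\qquad
\text{\rm(b)}\ \int_0^\infty|\pt_r\hb|\,dr\le0.81,
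\]
\[
\text{\rm(c)}\ \sup_{r\ge0}\,r|\pt_r\hb|\le0.23 .
\]
\end{cor}

The last theorem shows that the constant $1$ is optimal, both in the condition $\kappa<1$ and in (a).

\begin{thm}\label{thm3}
For every $\eta>0$ there are smooth data of each of the following kinds whose maximal development contains a trapped sphere:
\begin{itemize}
\item[(1)] data satisfying \eqref{wave} with $\ep=2$ and $\kappa\le\int_0^\infty|k|\,dr<1+\eta$;
\item[(2)] compactly supported data with $\int_0^\infty|\pt_r\hb|\,dr<1+\eta$.
\end{itemize}
\end{thm}

Since $\sup r|\pt_r\hb|\le d_0$, Theorem \ref{thmLZ} holds with $\delta=0.23$ for every $\ep$, and only the derivative of $\hb$ needs to be restricted. For $C^1$ data, the best constant in Christodoulou's total variation theorem lies between $0.81$ and $1$. Condition (c) requires no decay of $\hb$. It admits $0.23\sin\log(1+r)$, and no nonzero multiple of this function is covered by \cite{C3,LOY,LZ,LZ2,SW}.

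The solutions can be far from Minkowski space. Fix $0<c<1$ and $l>1$. Let $\theta$ increase from $0$ to $c$ on $[\frac12,1]$, equal $c$ on $[1,l]$, and then solve $r\pt_r\theta=\chi\,(\theta^3-\theta)$, where $\chi$ rises from $0$ to $1$ on $[l,2l]$. Here $p\ge0$, so $X$ and $Y$ are multiples of $re^{\phi}$ and $re^{-\phi}$, and $\Theta=\theta$. Thus $\Theta_*=c$, and $\hb-\hb(\infty)$ satisfies \eqref{wave}. As $l\to\infty$, the oscillation of $\phi$ tends to infinity and $\sup\mu\to c^2/(1+c^2)$. So $2m/r$ can be arbitrarily close to $\frac12$. As $\Theta_*$ depends only on $|p|$, the theorems apply equally when $p$ changes sign.

\begin{rmk}
The criterion is sufficient for dispersion, and we do not claim that it is necessary. It does not contain the theorems of \cite{LOY} and \cite{SW}, which allow small data with many oscillations at one scale. The exact constant in {\rm(b)} remains open.
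\end{rmk}

The main new step is Lemma \ref{lemC}. On each cone we compare the solution with the auxiliary cone obtained by replacing $p$ with $|p|$, and we show that $\Theta$ decreases along every ray. The dissipation in this inequality bounds the blueshift $\int b\,dt$, whose role in singularity formation was identified in \cite{C5}. The other ingredients have known sources. Affine parameters are used as coordinates in \cite{COW}. Condition (a) comes from Bargmann's bound \cite{Ba}. The completeness proof starts from an inequality for the energy of a geodesic used in \cite{LOY,LZ}, and the decay proof splits rays into near and far parts in the spirit of \cite{LO}. Theorem \ref{thm3} perturbs the self-similar solution of Roberts \cite{R}, whose threshold is described in \cite{Br,C3}.

Section 2 contains the a priori estimates. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section 3, Theorem \ref{thm2} in Section 4, and Theorem \ref{thm3} in Section 5. The Appendix records the double null and geodesic equations.

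\section{Main estimates}

Label each ray by the radius $v$ at which it leaves the initial cone, and let $v_*(t)$ be the label of the ray that reaches the centre at time $t$. In the coordinates $(t,v)$ we have $D=\pt_t$. Throughout this section $h$ is a classical solution on the compact region
\[
\cD(v_0,T)=\{0\le t\le T,\ v_*(t)\le v\le v_0\}.
\]
We use the notation
\begin{gather*}
\lambda=\pt_vr,\qquad J=\pt_vs=g\lambda,\qquad a=b-D\log g,\\
\rho=\frac{r'}{r}=\frac1{rg},\qquad n=\frac{s}{2r^2}=-D\log r,\qquad
w=\psi\phi'+n\rho-\frac1{2r^2}=\frac{\theta\psi-b}{rg}.
\end{gather*}
Since
\begin{equation}\label{theta}
\theta=\frac1r\int_0^r\tr\,\pt_rh\,d\tr ,
\end{equation}
the functions $\theta,b,a$ are $O(r)$ near the centre, and $k,\phi',\psi,w$ are bounded.

\begin{lem}\label{lemA}
On each cone,
\begin{equation}\label{cone}
\rho'=-\rho^2-\phi'^2,\quad \phi''=p-2\rho\phi',\quad (r\psi)'=\frac{s\phi'}{2r},\quad (r^3w)'=r^3p\psi,
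\end{equation}
\begin{equation}\label{ab}
(2r^2b)'=\theta^2,\qquad a'=2w .
\end{equation}
Along each ray, $D\lambda=-b\lambda$, $DJ=-aJ$, and
\begin{equation}\label{transport}
D(\lambda^2k)=3\lambda^2\,\frac{\theta}{r}\,(\theta\psi-b),\qquad Dp=(2a+n)p+3w\phi' .
\end{equation}
\end{lem}

\pf From $\pt_r\bg=2b$ we get $[D,\pt_r]=b\,\pt_r$ and the equations for $\lambda$ and $J$. The identity $\pt_rg=g\theta^2/r$ gives the first equations in \eqref{cone} and \eqref{ab}. The second equation in \eqref{cone} is the definition of $p$. Next,
\[
\pt_rD(r\phi)=Dh-bh=-b\phi,\qquad D(r\phi)=r\psi-\tfrac12\bg\phi ,
\]
so $\pt_r(r\psi)=\frac12\bg\,\pt_r\phi$, which is the third. Hence
\[
n'=\frac1{2r^2}-2n\rho,\qquad \psi'=n\phi'-\rho\psi .
\]
Differentiating the first expression for $w$ now gives $w'=p\psi-3\rho w$.

For the remaining identities we use
\[
\pt_rb=\frac{g\theta^2}{2r^2}-\frac{2b}{r},\qquad
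D\frac{\theta^j}{r}=\frac{j\theta^{j-1}(b\theta-\psi)}{r}+\frac{\bg\,\theta^j}{2r^2}.
\]
With $j=2$,
\[
\pt_ra=\pt_rb-D\frac{\theta^2}{r}+\frac{b\theta^2}{r}=\frac{2(\theta\psi-b)}{r},
\]
that is, $a'=2w$. Differentiating $h=\hb(v)+\int b\theta\,dt$ in $v$ shows that, for $r>0$, $\pt_rh$ is $C^1$ along rays and
\[
D\pt_rh=2b\,\pt_rh+\frac{g\theta^3}{2r^2}-\frac{3b\theta}{r}.
\]
Subtracting the case $j=3$ yields $Dk=2bk+3\theta(\theta\psi-b)/r$. Both equations in \eqref{transport} follow, the second from $p=k/(rg^2)$. \qed

We now introduce the auxiliary cone. Where $Y'>0$, define
\begin{gather*}
R=\sqrt{XY},\qquad P=\frac{R'}{R}=\frac{x+y}2,\qquad F=\frac{x-y}{2},\\
N=\frac{s}{2R^2},\qquad \Psi=\frac1R\int_0^s\frac{\sigma F}{2R}\,d\sigma,\qquad W=\Psi F+NP-\frac1{2R^2},
\end{gather*}
so that $\Theta=F/P$. Also put
\[
\Lambda=\artanh\Theta=\frac12\log\frac xy .
\]
The Riccati equations $x'=q-x^2$ and $y'=-q-y^2$ give
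\begin{equation}\label{PF}
P'=-P^2-F^2,\qquad F'=q-2PF .
\end{equation}
These are the first two equations of \eqref{cone} with $(R,F,q)$ in place of $(r,\phi',p)$. The computation in Lemma \ref{lemA} therefore gives
\begin{equation}\label{NPW}
N'=\frac1{2R^2}-2NP,\qquad \Psi'=NF-P\Psi,\qquad (R^3W)'=R^3q\Psi .
\end{equation}
As $s\to0$ we have $R/s\to1$, and $F,\Psi,W$ stay bounded. In particular $W\ge0$.

\begin{lem}\label{lemB}
Suppose that $Y'>0$ on a segment $0\le s\le s_1$ of a cone. Then, on this segment,
\begin{equation}\label{dom}
|\theta|\le\Theta,\qquad|\phi'|\le F,\qquad n\le N,\qquad|\psi|\le\Psi,\qquad|w|\le W,
\end{equation}
\begin{equation}\label{lower}
b\le2\Psi,\qquad \Psi\ge\frac{n}{2s}\int_0^s\Theta\,d\sigma,\qquad s\Theta'\le2s^2q-\frac12\Theta(1-\Theta^2).
\end{equation}
\end{lem}

\pf We use Sturm's comparison in the following form. Let $f_1,f_2$ vanish at $0$, be positive for $s>0$ and have bounded derivatives. If $f_1''/f_1\le f_2''/f_2$, then their Wronskian is monotone, and so $f_1'/f_1\le f_2'/f_2$.

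By \eqref{cone}, the functions $f=re^{\pm\phi}$ satisfy $f''=\pm pf$. Hence
\[
y\le\rho\pm\phi'\le x .
\]
This gives $|\phi'|\le F$ and $|\theta|=|\phi'|/\rho\le\Theta$. Comparing $R''=-F^2R$ with $r''=-\phi'^2r$, we find $\rho\ge P$. Thus $r/R$ is nondecreasing and at least $1$. It follows that $n\le N$ and
\begin{gather*}
|\psi|\le\frac1r\int_0^s\frac{\sigma|\phi'|}{2r}\,d\sigma\le\Psi,\\
|w(s)|\le\int_0^s\frac{r(\sigma)^3}{r(s)^3}\,q\Psi\,d\sigma\le\int_0^s\frac{R(\sigma)^3}{R(s)^3}\,q\Psi\,d\sigma=W(s).
\end{gather*}

Since $X$ is convex, $sx\ge1$, and so $s\rho\ge sP\ge\frac12$. Both $r$ and $R$ are increasing, and $|\theta|<1$. Therefore
\begin{gather*}
\Psi\ge\frac1{2r^2}\int_0^s\sigma\rho|\theta|\,d\sigma\ge\frac1{4r^2}\int_0^s\theta^2d\sigma=\frac b2,\\
\Psi\ge\frac1{2R^2}\int_0^s\sigma P\Theta\,d\sigma\ge\frac N{2s}\int_0^s\Theta\,d\sigma .
\end{gather*}
Finally, \eqref{PF} gives $\Theta'=q/P-P\Theta(1-\Theta^2)$, which implies the last inequality. \qed

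\begin{lem}\label{lemC}
If $Y'>0$ on the initial segment of $\cD(v_0,T)$, then $Y'>0$ on all of $\cD(v_0,T)$, and along every ray
\begin{equation}\label{mono}
\Lambda(t_2,v)+\int_{t_1}^{t_2}\Psi(t,v)\,dt\le\Lambda(t_1,v),\qquad t_1\le t_2 .
\end{equation}
\end{lem}

\pf In Steps 1--3 we work on a time interval on which $Y'>0$. Write $D^+$ for the right derivative along rays. By \eqref{transport}, $q=|p|$ has a right derivative at every point with $r>0$, and by \eqref{dom}
\begin{equation}\label{e}
e:=D^+q-2aq\le nq+3|w\phi'|\le e^*:=Nq+3WF .
\end{equation}

\smallskip\noindent\textsl{Step 1.} We claim that $x$ and $y$ are locally Lipschitz along rays for $r>0$, and that
\begin{equation}\label{var}
\begin{aligned}
X^2(D^+x-ax)&=\frac12-\int_0^s\big(2wXX'-eX^2\big)\,d\sigma,\\
Y^2(D^+y-ay)&=\frac12-\int_0^s\big(2wYY'+eY^2\big)\,d\sigma .
\end{aligned}
\end{equation}
Let $t_1<t_2$, and mark values at time $t_i$, as functions of the label $v$, by the index $i$. Then $\pt_vY_i=J_iY_i'$ and $\pt_vY_i'=-J_iq_iY_i$. At the label $v_*(t_2)$ we have $Y_2=0$ and $Y_2'=1$. Integrating the derivative of $Y_1Y_2'-Y_1'Y_2$ from there gives
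\begin{align*}
Y_1Y_2(y_2-y_1)={}&Y_1\big(v_*(t_2)\big)\\
&-\int_{v_*(t_2)}^{v}\Big[(J_2q_2-J_1q_1)Y_1Y_2+(J_2-J_1)Y_1'Y_2'\Big]d\tilde v .
\end{align*}
Since $Dr=-\frac12$ at the centre, the first term on the right is $(\frac12+o(1))(t_2-t_1)$ as $t_2-t_1\to0$. By \eqref{transport}, $|D^+(Jq)|\le Cr^{-2}$. As $\frac12\le|Dr|\le C$,
\[
|J_2q_2-J_1q_1|\le C\Big(\frac1{r_2}-\frac1{r_1}\Big)\le\frac{C(t_2-t_1)}{r_1r_2}.
\]
Because $Y_i\le Cr_i$, the integrand is $O(t_2-t_1)$ uniformly. This proves the Lipschitz property. Divide by $t_2-t_1$ and let $t_2\downarrow t_1$. Dominated convergence, $DJ=-aJ$ and $(YY')'=Y'^2-qY^2$ give
\[
Y^2D^+y=\frac12-\int_0^s\big[eY^2-a\,(YY')'\big]\,d\sigma .
\]
An integration by parts with $a'=2w$ gives the second formula in \eqref{var}. The first is obtained in the same way, with $-q$ in place of $q$.

\smallskip\noindent\textsl{Step 2.} The terms containing $a$ cancel in $2D^+\Lambda=D^+x/x-D^+y/y$. We obtain
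\begin{equation}\label{kernel}
2D^+\Lambda=\frac1{2XX'}-\frac1{2YY'}+\int_0^s\big(2w\,\mathcal K_1+e\,\mathcal K_2\big)\,d\sigma,
\end{equation}
where
\[
\mathcal K_1=\frac{(YY')(\sigma)}{(YY')(s)}-\frac{(XX')(\sigma)}{(XX')(s)},\qquad
\mathcal K_2=\frac{X(\sigma)^2}{(XX')(s)}+\frac{Y(\sigma)^2}{(YY')(s)} .
\]
Clearly $\mathcal K_2\ge0$. The quotient $X/Y$ is nondecreasing because $x\ge y$. The quotient $X'/Y'$ is nondecreasing because $X$ is convex and $Y$ is concave. So $XX'/(YY')$ is nondecreasing, and $\mathcal K_1\ge0$. Hence the right side of \eqref{kernel} does not decrease if we replace $w$ by $W$ and $e$ by $e^*$.

\smallskip\noindent\textsl{Step 3.} After this replacement the integrals can be evaluated:
\begin{equation}\label{exact}
\begin{aligned}
\frac12-\int_0^s\big(2WXX'-e^*X^2\big)\,d\sigma&=X^2\big[W+x(N-\Psi)\big],\\
\frac12-\int_0^s\big(2WYY'+e^*Y^2\big)\,d\sigma&=Y^2\big[W+y(N+\Psi)\big].
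\end{aligned}
\end{equation}
Indeed, all four expressions tend to $\frac12$ as $s\to0$. From $y=P-F$ and \eqref{NPW},
\[
y(N+\Psi)+N'+\Psi'=-W .
\]
So the derivative of the second right side, divided by $Y^2$, is
\[
W'+yW-q(N+\Psi)=(y-3P)W-qN=-2yW-e^* .
\]
This proves the second identity. The same computation with the signs of $q,F,\Psi$ reversed proves the first. Consequently
\[
2D^+\Lambda\le\Big(\frac Wx+N-\Psi\Big)-\Big(\frac Wy+N+\Psi\Big)\le-2\Psi,
\]
since $W\ge0$ and $y\le x$. Integration gives \eqref{mono}.

\smallskip\noindent\textsl{Step 4.} Let $L$ be the maximum of $\Lambda$ on the initial segment. The functions $Y,Y'$ are continuous on $\cD(v_0,T)$, so the condition $Y'>0$ on a whole cone segment is open in $t$. Suppose it holds for $t<T'$. Then \eqref{mono} gives $y=xe^{-2\Lambda}\ge e^{-2L}/s$, that is,
\[
sY'\ge e^{-2L}Y\ge0 .
\]
This inequality persists at $t=T'$. There $Y$ is nondecreasing with $Y'(0)=1$, so $Y>0$ for $s>0$, and then $Y'>0$. Thus the condition holds for all $t$. \qed

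Write $\Lambda_0(v)=\Lambda(0,v)$ and $L=\max_{v\le v_0}\Lambda_0(v)$. Under the hypothesis of Lemma \ref{lemC}, \eqref{lower} and \eqref{mono} give, along the ray $v$,
\begin{equation}\label{blue}
\int\Psi\,dt\le\Lambda_0(v),\qquad\int b\,dt\le2\Lambda_0(v),\qquad e^{-2L}\le\lambda\le1 .
\end{equation}
Since $r=\int_{v_*(t)}^v\lambda\,d\tilde v$ and $dv_*/dt=1/(2\lambda)$, it follows that
\begin{equation}\label{vtr}
\frac t2+r\le v\le e^{2L}\Big(\frac t2+r\Big).
\end{equation}
Moreover \eqref{transport}, \eqref{dom} and \eqref{lower} give
\begin{equation}\label{Dk}
|D(\lambda^2k)|\le9\lambda^2\,\Psi\,\frac{|\theta|}{r}.
\end{equation}

\begin{lem}\label{lemD}
Under the hypothesis of Lemma \ref{lemC},
\[
\sup_{\cD(v_0,T)}|\pt_rh|\le C(L)\sup_{[0,v_0]}|\pt_r\hb| ,
\]
where $C(L)$ depends only on an upper bound for $L$.
\end{lem}

\pf Constant data give a constant solution. Otherwise, after a dilation, we may assume that $\sup|\pt_r\hb|=1$. Then $|k|\le2$ initially, by \eqref{theta} and $|\theta|<1$. As $r$ decreases along rays, \eqref{blue} and \eqref{Dk} give
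\begin{equation}\label{rough}
|k|\le e^{4L}\Big(2+\frac{9L}{r}\Big).
\end{equation}
Thus $r|k|\le B:=e^{4L}(2+9L)$ for $r\le1$.

We next show that $\Lambda$ is small near the centre. Since $s\le rg$,
\begin{equation}\label{sq}
s^2q\le r|k|,\qquad sq\,ds\le|k|\,dr .
\end{equation}
So $s\Theta'\le2B$ for $r\le1$, by \eqref{lower}. Hence $\Theta(\sigma)\ge\Theta(s)/2$ whenever $(1-\Theta(s)/(8B))\,s\le\sigma\le s$, and \eqref{lower} yields
\[
\Psi\ge\frac{n\,\Theta^2}{32B}\qquad\text{for }r\le1 .
\]
Integrate this along a ray, starting where $r=\min(1,v)$. Since $n=-D\log r$ and $\Theta$ is nonincreasing on the ray,
\[
\Theta^2\log\frac{\min(1,v)}{r}\le32BL .
\]
On the other hand, \eqref{lower} and \eqref{sq} on the initial cone give
\[
\Theta(t,v)\le\Theta(0,v)\le2\int_0^v|k|\,dr\le4v .
\]
Let $r\le r_1<1$. Use the first bound if $v\ge\sqrt{r_1}$ and the second if $v\le\sqrt{r_1}$. This shows that we can choose $r_1=r_1(L)$ so that $\Lambda\le10^{-2}$ wherever $r\le r_1$.

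Let $K_1$ be the maximum of $|\pt_rh|$ on $\{r\le r_1\}$. On this set $|\theta|/r\le K_1/2$, by \eqref{theta}. At the first point of a ray in this set we have $|k|\le B/r_1$. From that point on, $\int\Psi\,dt\le10^{-2}$ and $\int b\,dt\le2\cdot10^{-2}$. Integrating \eqref{Dk},
\[
|\pt_rh|\le|k|+\frac{|\theta|^3}{r}\le e^{0.04}\Big(\frac B{r_1}+0.045K_1\Big)+10^{-4}K_1 .
\]
Therefore $K_1\le2B/r_1$. For $r\ge r_1$ the required bound follows from \eqref{rough} and $|\theta|<1$. \qed

\section{Global existence and uniqueness for large initial data}

We begin with the relation between $\kappa$ and $\Theta_*$.

\begin{lem}\label{lemK}
If $\kappa<1$, then $Y'>0$ on the initial cone and $\Theta_*\le\kappa$.
\end{lem}

\pf Fix $s>0$. Taking $f(\sigma)=Y(\min(\sigma,s))$ in \eqref{hardy}, we get
\[
(YY')(s)=\int_0^s(Y'^2-qY^2)\,d\sigma\ge(1-\kappa)\int_0^sY'^2\,d\sigma\ge(1-\kappa)\frac{Y(s)^2}{s}.
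\]
The third expression is positive, so $Y$ and $Y'$ stay positive, and $sy\ge1-\kappa$. Taking $f(\sigma)=\min(\sigma,s)$ gives $\int_0^s\sigma^2q\,d\sigma\le\kappa s$. As $X/s$ is nondecreasing,
\[
sX'-X=\int_0^s\sigma qX\,d\sigma\le\frac{X(s)}{s}\int_0^s\sigma^2q\,d\sigma\le\kappa X(s).
\]
Hence $x/y\le(1+\kappa)/(1-\kappa)$, which means $\Theta\le\kappa$. \qed

\noindent\textit{Proof of Corollary \ref{cor}:} Since $f(s)^2\le s\int f'^2$, \eqref{sq} gives
\begin{equation}\label{barg}
\kappa\le\int_0^\infty sq\,ds\le\int_0^\infty|k|\,dr .
\end{equation}
This proves (a).

For (b), let $V$ be the total variation of $\hb$. In the variable $z=\log r$, \eqref{theta} expresses $\theta$ as the convolution of $r\pt_r\hb$ with $e^{-z}1_{\{z>0\}}$. Young's inequality gives $\int|\theta|^3dr/r\le V^3/3$. So $\kappa\le V+V^3/3$, which is less than $1$ for $V\le0.81$.

For (c), let $c=\sup r|\pt_r\hb|$. Then $|\theta|\le c$, so $s^2q\le c+c^3$. The classical inequality $\int f^2s^{-2}\le4\int f'^2$ gives $\kappa\le4(c+c^3)$, which is less than $1$ for $c\le0.23$. \qed

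We use the standard local theory in the following form.

\begin{lem}[\cite{C1}; see also \cite{LZ} and {\cite[Section 2.1]{LOY}}]\label{lemL}
Let $\hb\in C^1[0,v_0]$. There is $T>0$, depending only on upper bounds for $v_0$ and $\sup|\pt_r\hb|$, such that \eqref{sys} has a unique classical solution on $\cD(v_0,T)$.
\end{lem}

This is the local theorem of \cite{C1}, applied to a compactly supported extension of $\hb-\hb(0)$ and written in the time $t$. The extension has no influence on $\cD(v_0,T)$, because \eqref{sys} at $(t,r)$ involves only $h(t,\cdot)$ on $[0,r]$ and the rays move inward.

\smallskip\noindent\textit{Proof of Theorem \ref{thm1}:} By Lemma \ref{lemK} we may assume that $\Theta_*<1$. Put $L=\artanh\Theta_*$ and fix $v_0$. Lemmas \ref{lemC} and \ref{lemD} bound $\pt_rh$ on $\cD(v_0,T)$ independently of $T$. So Lemma \ref{lemL} can be applied repeatedly with a fixed time step. Since $Dr\le-\frac12$, the ray $v_0$ reaches the centre after finitely many steps. By \eqref{vtr}, the resulting regions exhaust $[0,\infty)\times[0,\infty)$ as $v_0\to\infty$. This proves global existence and uniqueness.

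The bounds for $\theta$, for the variation of $\phi$ and for $\pt_rh$ follow from \eqref{dom}, \eqref{mono} and Lemma \ref{lemD}. By \eqref{mass},
\[
r\pt_r\mu=(1-\mu)\theta^2-\mu\le\Theta_*^2-(1+\Theta_*^2)\mu,
\]
and $\mu=0$ at the centre. This gives the bound for $\mu$.

It remains to prove completeness when $|\pt_rh|\le K$ for some $K>0$. Put $\zeta=\psi/n$. By \eqref{cone},
\begin{equation}\label{psi}
\psi=\frac1{2r}\int_0^r\bg\,\theta\,\frac{d\tr}{\tr}.
\end{equation}
As $\bg$ is nondecreasing in $r$, we have $|\zeta|\le\int_0^r|\theta|\,d\tr/\tr$. Hence
\begin{equation}\label{small}
|\theta|\le\min(1,Kr),\quad|\zeta|\le\min\big(Kr,2\sqrt{Kr}\big),\quad\mu\le\min\big(\tfrac12,K^2r^2\big).
\end{equation}

Suppose that a future inextendible causal geodesic has affine range $[0,\tau_*)$ with $\tau_*<\infty$. Let $-c^2$ be the squared length of its velocity and $\ell$ its angular momentum. With a dot denoting $d/d\tau$, set
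\[
\beta=\tfrac12\bg\,\dot t\ge0,\qquad\alpha=\dot r+\beta\ge0,\qquad Q=c^2+\frac{\ell^2}{r^2}.
\]
The Appendix shows that, for $r>0$, we have $4\alpha\beta=(1-\mu)Q$ and
\begin{equation}\label{geo}
\dot\alpha=G-\frac{\theta^2\alpha^2}{r},\qquad\dot\beta=\frac{\zeta^2\beta^2}{r}-G,\qquad G=\frac{(1-\mu)\ell^2}{2r^3}-\frac{\mu Q}{4r}.
\end{equation}
Let $E=\alpha+\beta>0$ and $\Pi=r\dot r$. Then $E^2=\dot r^2+(1-\mu)Q$, and
\begin{gather*}
\dot E=\frac{\zeta^2\beta^2-\theta^2\alpha^2}{r},\\
\dot\Pi=E^2-(1-\mu)c^2-\frac{\mu Q}2-\theta^2\alpha^2-\zeta^2\beta^2 .
\end{gather*}
Put $r_0=1/(2K)$. From \eqref{small} and $Q\le2E^2$ we obtain
\begin{equation}\label{EPi}
|\dot E|\le4KE^2\quad\text{everywhere},\qquad \dot\Pi\ge\tfrac12E^2-c^2\quad\text{for }r\le r_0 .
\end{equation}
Both $E$ and $\Pi$ are $C^1$ through the centre (see the Appendix). So \eqref{EPi} also holds at $r=0$: by continuity at limit points of $\{r>0\}$, and because $E=c$, $\Pi=0$ on an interval where $r=0$.

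If $E$ is bounded, then so are $\dot t$, $\dot r$ and $\ell/r$. The position and the velocity then stay in a compact set, and the geodesic extends beyond $\tau_*$. So $E$ is unbounded. Since $1/E$ is Lipschitz,
\begin{equation}\label{blow}
E(\tau)\ge\frac1{4K(\tau_*-\tau)} .
\end{equation}
Near $\tau_*$ we thus have $E^2>4c^2+\ell^2/r_0^2$. There $\dot r$ cannot vanish while $r\ge r_0$, and $\dot\Pi\ge E^2/4$ while $r\le r_0$. Hence $\dot\Pi>0$ at every zero of $\Pi$, and $r$ is eventually strictly monotone.

If $r$ decreases to $0$, then eventually $\Pi\le0$ and $\dot\Pi\ge E^2/4$. So $\int E^2\,d\tau<\infty$, contrary to \eqref{blow}. Otherwise $r$ is eventually bounded below by a positive constant. Then $\dot\alpha\le\ell^2/(2r^3)$ shows that $\alpha$ is bounded. Since $E=2\alpha-\dot r$ and $r\ge0$, we get $\int E\,d\tau<\infty$, again contrary to \eqref{blow}. Therefore $\tau_*=\infty$. \qed

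\section{Wave-like decay and the final Bondi mass}

\noindent\textit{Proof of Theorem \ref{thm2}:} Let $L=\artanh\Theta_*$. Constants $C$ may depend on $\hb$ and $\ep$, but not on the number $v_0$ below. By \eqref{vtr}, $1+v$ is comparable to $1+t+r$.

\smallskip\noindent\textsl{Step 1: uniform bounds.} Theorem \ref{thm1} gives $|\pt_rh|\le C$ and $\mu\le\frac12$. The identity $\int_0^r\theta^2=\int_0^rh^2-r\bh^2$ and \eqref{mass} give
\begin{equation}\label{M}
\frac14\int_0^\infty\theta^2dr\le M(t)\le\frac12\int_0^\infty h^2dr .
\end{equation}
In particular $M(0)<\infty$, and $M(t)\le M(0)$ because $Dm\le0$. Using $|\theta|\le Cr$ for $r\le1$, we find $\int_0^\infty(|\theta|+\theta^2)\,dr/r\le C$. With \eqref{psi} this yields
\begin{equation}\label{unif}
1\le g\le C,\qquad b=\frac{gm}{r^2}\le\frac{CM(t)}{r^2},\qquad|\psi|\le\frac Cr .
\end{equation}
On the initial cone $|\theta|\le C/r$, so $|k|\le C(1+r)^{-1-\ep}$ and $s^2q\to0$. The last inequality in \eqref{lower} gives
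\[
s\Theta'\le o(1)-\tfrac12(1-\Theta_*^2)\Theta\qquad\text{as }s\to\infty .
\]
Therefore $\Lambda_0(v)\to0$ as $v\to\infty$.

Divide each ray $v\ge1$ into a \emph{far part}, where $v_*(t)<v/2$, and a \emph{near part}, where $v_*(t)\ge v/2$. By \eqref{blue} and \eqref{vtr}, $r\ge v/C$ on the far part, $t\ge v/C$ on the near part, and $t\le2v$ on both.

\smallskip\noindent\textsl{Step 2: decay of $h$.} For $1<\nu\le1+\ep$, let $H$ be the maximum of $(1+v)^\nu|h|$ on the compact set $\{v\le v_0\}$. Averaging in $r$ gives, on this set,
\begin{equation}\label{thdec}
|\theta|\le C_\nu H\,(1+t)^{1-\nu}(1+v)^{-1}.
\end{equation}
Integrate $Dh=b\theta$, using \eqref{blue} on the near part and \eqref{unif} on the far part. For $1\le v\le v_0$ we obtain
\begin{equation}\label{H}
(1+v)^\nu|h|\le C+C\Lambda_0(v)H+Cv^{\nu-2}\int_{\rm far}M(t)\,|\theta|\,dt .
\end{equation}

First take $\nu=\nu_1:=\min(1+\ep,\frac32)$. By \eqref{thdec} and $M\le M(0)$, the last term is at most $CH/v$. Choose $v_1\ge1$, independent of $v_0$, so that the total coefficient of $H$ is at most $\frac12$ for $v\ge v_1$. The solution is bounded on the compact set $\{v\le v_1\}$. Hence $H\le C$, and we may let $v_0\to\infty$.

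Now \eqref{M} and \eqref{thdec} give
\[
M(t)\,|\theta|\le C(1+t)^{2-3\nu_1}(1+v)^{-1},
\]
and $2-3\nu_1<-1$. So for $\nu=1+\ep\le3$ the last term in \eqref{H} is bounded. Absorbing $C\Lambda_0(v)H$ as before, we conclude that
\[
|h|\le C(1+v)^{-1-\ep},\qquad M(t)\le C(1+t)^{-1-2\ep}.
\]

\smallskip\noindent\textsl{Step 3: decay of $\pt_rh$.} Let $H_1$ be the maximum of $(1+v)^{1+\ep}|\pt_rh|$ on $\{v\le v_0\}$. On the far part, $|\theta|+|\psi|\le C/v$ and $b\le C/v^2$. By \eqref{transport},
\[
|D(\lambda^2k)|+\frac{|\theta|^3}{r}\le Cv^{-4}\qquad\text{on the far part}.
\]
On the near part, all labels between the centre and the ray are at least $v/2$. So \eqref{theta} and \eqref{thdec} give
\[
\frac{|\theta|}{r}\le CH_1(1+v)^{-1-\ep},\qquad\frac{|\theta|^3}{r}\le C\theta^2\le C(1+v)^{-2-2\ep}.
\]
Integrate $D(\lambda^2k)$, using \eqref{Dk} and \eqref{blue} on the near part. Since $\pt_rh=k+\theta^3/r$,
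\[
(1+v)^{1+\ep}|\pt_rh|\le C+C\Lambda_0(v)H_1 .
\]
The same absorption gives $H_1\le C$.

\smallskip\noindent\textsl{Step 4: the Bondi mass.} We have $|\theta|\le C\min(r,1/r)$. So $g_\infty$ is continuous, $1\le g_\infty\le C$, and $t\le u\le Ct$. Also $1-g/g_\infty=O(r^{-2})$. Letting $r\to\infty$ in
\[
\frac r2\Big(1-\frac{\bg}{g_\infty}\Big)=\frac g{g_\infty}\,m+\frac r2\Big(1-\frac g{g_\infty}\Big)
\]
gives $M_B=M$. The theorem follows from Steps 2 and 3. \qed

\section{Sharpness of the constant}

\noindent\textit{Proof of Theorem \ref{thm3}:} It suffices to treat $0<\eta<\frac14$ and to prove the bounds with $1+5\eta$ in place of $1+\eta$. Put $A=1+\eta$.

\smallskip\noindent\textsl{Step 1: the data.} Let $0<\delta<d$, and let $\chi_\delta\ge0$ be smooth, with integral $1$ and compact support in $(1,1+\delta)$. On $0\le s\le1+d$ solve
\[
f_\pm''=\pm A\chi_\delta f_\pm,\qquad f_\pm=s\ \text{ for }s\le1,
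\]
and define $r$ and $\phi$ by $re^{\pm\phi}=f_\pm$. Then $r''=-r\phi'^2$ and $p=A\chi_\delta$. As $\delta\to0$,
\[
f_\pm\longrightarrow1+(1\pm A)(s-1)
\]
uniformly on $[1,1+d]$, and the derivatives converge boundedly and pointwise on $(1,1+d]$. On the support of $\chi_\delta$ we have $f_\pm'=1\pm A\int_1^s\chi_\delta+o(1)$, so $\rho\to1$ uniformly there. In the limit,
\[
\theta=\frac{A}{1-(A^2-1)(s-1)}\qquad\text{for }s>1 .
\]
Note also that $|k|\,dr=\rho^{-1}|p|\,ds$ and $|\pt_rh|\le|k|+|\theta|^3/r$.

Fix $d$ small, depending on $\eta$. For all small $\delta$ we then have $r'>0$, and we obtain smooth data on an interval $[0,r_1]$ with
\[
1<\theta(r_1)<1+2\eta,\qquad\int_0^{r_1}|k|\,dr<1+2\eta,\qquad\int_0^{r_1}|\pt_rh|\,dr<1+3\eta .
\]

For (2), continue $h$ smoothly to a function that is constant for large $r$, adding less than $\eta$ to its variation. Then subtract that constant.

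For (1), continue the data by solving
\[
r\pt_r\theta=rk-\theta+\theta^3,\qquad k=-3\eta\tilde\chi\quad\text{for }r\ge r_1 .
\]
Here $\tilde\chi\ge0$ is a smooth function of integral $1$, supported just beyond $r_1$ in an interval so short that $0<\theta<1$ at its end. After that $k=0$, so $\theta=O(r^{-1})$ and $\pt_rh=\theta^3/r=O(r^{-4})$. Thus $\hb=h-h(\infty)$ satisfies \eqref{wave} with $\ep=2$, and $\int|k|\,dr<1+5\eta$. By \eqref{barg}, $\kappa$ obeys the same bound.

We show that, for small $\delta$, a trapped sphere forms in the domain of dependence of $[0,r_1]$. This region is the same for both continuations.

\smallskip\noindent\textsl{Step 2: the limiting solution.} In this section we label rays by the initial value of $s$, and we use the double null equations \eqref{dn} for $U=(r,\phi,\log J)$. They remain valid where $\pt_vr\le0$. For $v\le1$ the solution is flat, with $r=v-t/2$, $\phi=0$ and $J=1$. Consider the rectangle
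\[
\mathcal R=[0,t_1]\times[1,1+d],\qquad 1-\frac{t_1}2=A(A-1)d .
\]
For the limiting data, the solution $U^0$ on $\mathcal R$ is that of Roberts \cite{R}:
\[
J=1,\qquad re^{\pm\phi}=1-\frac t2+(1\pm A)(v-1).
\]
It is smooth on $\mathcal R$, because $re^{\pm\phi}\ge(A-1)^2d$ there. On $t=t_1$,
\[
\pt_v(r^2)=2(A-1)\big[Ad-(A+1)(v-1)\big],
\]
which is negative near $v=1+d$.

\smallskip\noindent\textsl{Step 3: stability.} The system \eqref{dn} has the form
\[
\pt_t\pt_vU=\mathcal B(U)[\pt_tU,\pt_vU]+\mathcal G(U),
\]
where $\mathcal B(U)$ is bilinear and $\mathcal B,\mathcal G$ are smooth for $r>0$. Let $U^\delta$ be the smooth solution with the data of Step 1, and put $Z=U^\delta-U^0$. Then $Z=0$ on $v=1$, and
\[
\varepsilon_\delta=\int_1^{1+d}|\pt_vZ(0,v)|\,dv\longrightarrow0 .
\]
Let $\mathcal E(t,v)$ be the integral of $|\pt_t\pt_vZ|$ over $[0,t]\times[1,v]$. With suprema taken over this rectangle,
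\begin{equation}\label{Z}
|Z|\le\varepsilon_\delta+\mathcal E,\qquad\int_0^t\sup_v|\pt_tZ|\le\mathcal E,\qquad\int_1^v\sup_t|\pt_vZ|\le\varepsilon_\delta+\mathcal E .
\end{equation}
While $\varepsilon_\delta+\mathcal E$ is small, we have
\[
|\pt_t\pt_vZ|\le C\big(|Z|+|\pt_tZ|+|\pt_vZ|+|\pt_tZ||\pt_vZ|\big).
\]
Integration gives
\[
\mathcal E(t,v)\le C\varepsilon_\delta+C\int_0^t\mathcal E(\tilde t,v)\,d\tilde t+C\int_1^v\mathcal E(t,\tilde v)\,d\tilde v+C\mathcal E(\varepsilon_\delta+\mathcal E).
\]
By Gronwall's inequality and continuity, $\mathcal E\le C\varepsilon_\delta$ for small $\delta$, as far as $U^\delta$ exists in $\mathcal R$. In view of \eqref{Z}, the system is then a linear equation for $\pt_tU^\delta$ in $v$, and for $\pt_vU^\delta$ in $t$, with integrable coefficients. So the first derivatives of $U^\delta$ stay bounded, and $r^\delta$ stays away from $0$. Hence $U^\delta$ exists on all of $\mathcal R$, and $U^\delta\to U^0$ uniformly.

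Since $r^0(t_1,\cdot)$ strictly decreases on some interval, $\pt_vr^\delta<0$ at some point of $\mathcal R$ when $\delta$ is small. Integrating $\pt_v\pt_t(r^2)=-J$ from $v=1$ shows that $\pt_tr^\delta<0$ there too. The corresponding sphere is trapped. \qed

\section{Appendix: Double null and geodesic equations}

In the coordinates $(t,v)$ the metric \eqref{metric} is $-2J\,dt\,dv+r^2d\omega^2$. The field equations are (see \cite{C3,LO})
\begin{equation}\label{dn}
\begin{gathered}
\pt_t\pt_v(r^2)=-J,\qquad r\,\pt_t\pt_v\phi=-\pt_tr\,\pt_v\phi-\pt_vr\,\pt_t\phi,\\
\pt_t\pt_v\log J=\frac{J+2\,\pt_tr\,\pt_vr}{r^2}-2\,\pt_t\phi\,\pt_v\phi,
\end{gathered}
\end{equation}
together with the constraint $\pt_v(J^{-1}\pt_vr)=-J^{-1}r(\pt_v\phi)^2$ and its analogue in $t$. The constraints propagate from the two initial curves.

We now derive \eqref{geo}. Along a geodesic, $d/d\tau=\dot t\,D+\alpha\,\pt_r$. The normalization of the velocity reads $2g\dot t\alpha=Q$, which is $4\alpha\beta=(1-\mu)Q$. The Euler--Lagrange equation for $t$ in the coordinates $(t,v)$, where $J\dot v=g\alpha$, and that for $r$ in the coordinates $(t,r)$, are
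\[
\frac{d}{d\tau}(g\alpha)=-a\,g\alpha\dot t+\frac{\bg\,\ell^2}{2r^3},\qquad
\frac{d}{d\tau}(g\dot t)=g\dot t\Big(b\dot t+\frac{\theta^2\alpha}{r}\Big)-\frac{\ell^2}{r^3}.
\]
Since $a+D\log g=b$ and $b\dot t\alpha=\mu Q/(4r)$, the first is the equation for $\alpha$. By \eqref{mass},
\[
\frac{d}{d\tau}\log(1-\mu)=\Big(\frac{\psi^2}{n}-b\Big)\dot t+\frac{\mu\alpha}{(1-\mu)r}-\frac{\theta^2\alpha}{r}.
\]
Combining this with the second equation, $\beta=\frac12(1-\mu)g\dot t$ and $n\dot t=\beta/r$, we obtain the equation for $\beta$.

Near the centre, $g-1$ and $\bg-1$ are $O(r^2)$ and their first derivatives are $O(r)$. So the metric is $C^1$ in the Cartesian coordinates $x^0=t+r$, $\mathbf x=r\omega$. The geodesic equation therefore has continuous coefficients, and by Peano's theorem a geodesic extends past any parameter value at which its position and velocity stay in a compact set. The quantity $E=\bg\dot t+\dot r$ is minus the inner product of the velocity with the $C^1$ timelike vector field $g^{-1}\pt_{x^0}$, and $\Pi=\mathbf x\cdot\dot{\mathbf x}$. Both are $C^1$ functions of $\tau$.

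\begin{thebibliography}{99}

\bibitem{Ba} V. Bargmann, \emph{On the number of bound states in a central field of force}, Proc. Nat. Acad. Sci. USA 38 (1952), 961--966.

\bibitem{Br} P. R. Brady, \emph{Analytic example of critical behaviour in scalar field collapse}, Class. Quantum Grav. 11 (1994), 1255--1260.

\bibitem{C1} D. Christodoulou, \emph{The problem of a self-gravitating scalar field}, Commun. Math. Phys. 105 (1986), 337--361.

\bibitem{C2} D. Christodoulou, \emph{The formation of black holes and singularities in spherically symmetric gravitational collapse}, Commun. Pure Appl. Math. 44 (1991), 339--373.

\bibitem{C3} D. Christodoulou, \emph{Bounded variation solutions of the spherically symmetric Einstein-scalar field equations}, Commun. Pure Appl. Math. 46 (1993), 1131--1220.

\bibitem{C4} D. Christodoulou, \emph{Examples of naked singularity formation in the gravitational collapse of a scalar field}, Ann. of Math. 140 (1994), 607--653.

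\bibitem{C5} D. Christodoulou, \emph{The instability of naked singularities in the gravitational collapse of a scalar field}, Ann. of Math. 149 (1999), 183--217.

\bibitem{COW} J. A. Crespo, H. P. de Oliveira, J. Winicour, \emph{The affine-null formulation of the gravitational equations: spherical case}, arXiv:1910.03439.

\bibitem{LZ} C. Liu, X. Zhang, \emph{Spherically symmetric Einstein-scalar-field equations for wave-like decaying null infinity}, arXiv:2108.03419.

\bibitem{LZ2} C. Liu, X. Zhang, \emph{Spherically symmetric Einstein-scalar-field equations for slowly particle-like decaying null infinity}, arXiv:2404.19493.

\bibitem{LO} J. Luk, S.-J. Oh, \emph{Quantitative decay rates for dispersive solutions to the Einstein-scalar field system in spherical symmetry}, Anal. PDE 8 (2015), 1603--1674.

\bibitem{LOY} J. Luk, S.-J. Oh, S. Yang, \emph{Solutions to the Einstein-scalar-field system in spherical symmetry with large bounded variation norms}, Ann. PDE 4 (2018), Paper No. 3.

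\bibitem{R} M. D. Roberts, \emph{Scalar field counterexamples to the cosmic censorship hypothesis}, Gen. Relativ. Gravit. 21 (1989), 907--939.

\bibitem{SW} D. Shen, J. Wan, \emph{Sharp decay and regularity thresholds for Minkowski stability in spherical symmetry}, arXiv:2611.34283.

\end{thebibliography}

\end{document}
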